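\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand*{\V}[1]{\mathbf{#1}}
\newcommand*{\DA}{\V{DA}}
\newcommand*{\NL}{\textnormal{NL}}
\newcommand*{\R}{\mathrel{\mathcal{R}}}
\renewcommand*{\L}{\mathrel{\mathcal{L}}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\subs}[2]{\llbracket #1 \rrbracket_{#2}}
\newcommand*{\pass}[1]{\lVert #1 \rVert}
\newcommand*{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
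\DeclareMathOperator{\alphabet}{alph}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\pre}{pre}

\title{A Short Solution of the Word Problem for Omega-Terms over the
  Trotter-Weil Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Kufleitner and W\"achter proved that the word problem for $\omega$-terms over
every level of the Trotter-Weil Hierarchy, and over its union $\DA$, can be
solved in nondeterministic logarithmic space ($\NL$) and in deterministic
polynomial time. We give a short proof which uses finite words only. A factor
obtained from a term by cutting repeatedly at first and last occurrences of
letters is described by a path in the syntax tree and two forbidden letters.
Up to symmetry, four explicit rules tell how a cut changes this description.
The connection between cuts and the hierarchy is derived from the definition by
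Mal'cev products. The $\NL$ bound holds even if the level and the alphabet
belong to the input. For a fixed alphabet, the running time at level $m$ drops
from $\cO(n^7m^2)$ to $\cO(n^4)$.
\end{abstract}

\section{Introduction}

Many classes of regular languages correspond to varieties of finite monoids,
and many of these varieties are defined by equations such as
$x^\omega x = x^\omega$. The two sides of such an equation are
\emph{$\omega$-terms}: they are built from variables by products and by a
formal power, which is evaluated as the idempotent power. In one finite monoid,
an equation can be verified by exhaustive search. To verify it in all monoids
of a variety, one needs structural information. This task is the \emph{word
problem for $\omega$-terms} over the variety.

The problem was solved by Almeida for $\mathcal{J}$-trivial monoids \cite{Alm},
by McCammond for aperiodic monoids \cite{McC}, by Almeida and Zeitoun for
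$\mathcal{R}$-trivial monoids \cite{AZ} and by Moura for the variety $\DA$
\cite{Mou}. Kufleitner and W\"achter \cite{KWa} treated all levels of the
\emph{Trotter-Weil Hierarchy} \cite{TW}, an infinite hierarchy with union
$\DA$. Over a fixed alphabet, they placed each of these problems in $\NL$. For
terms of length $n$, they also obtained the time bounds $\cO(n^7m^2)$ at level
$m$ and $\cO(n^7)$ for $\DA$. Related methods have since been applied to a
variety which contains groups \cite{AKW}.

The proof in \cite{KWa} has two long parts. The first describes the levels by
factorizations at first and last occurrences of letters, with the help of a
family of defining equations. The second turns a term into an infinite word,
normalizes pairs of positions in this word and analyzes their shapes until they
fit into logarithmic space. We keep the factorizations and the plan of
comparing two automata which read sequences of them, and we replace both
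arguments. As in \cite{KWa}, the formal power is written $\pi$ outside this
introduction.

\paragraph*{Results.}
The paper contains the following.
\begin{itemize}
  \item Theorem~\ref{thm:tests} describes the corners and the intersection
  levels by sequences of cuts. The statement is a variant of results of
  Kufleitner and Weil \cite{KWe2,KWe3} and of \cite{KWa}, but we use none of
  them. For the intersection levels, one induction with three cases replaces
  the merging of two complete factorizations. It also covers the bottom level,
  which is Simon's theorem on piecewise testable languages. No equations for
  the levels are needed.

  \item We attach a finite automaton to each term. Its states are read off the
  syntax tree and are small by definition, so nothing has to be normalized or
  compressed. The main observation is that one letter at each end of a factor
  determines which of the surrounding powers are still present in it.

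  \item The word problem over every level and over $\DA$ is in $\NL$
  (Theorem~\ref{thm:NL}) and can be solved in time $\cO(|\Sigma|^5n^4)$ over the
  alphabet $\Sigma$ (Theorem~\ref{thm:P}). Both bounds are uniform in the
  level. This includes all the bounds of \cite{KWa} for the word problem.
\end{itemize}

Several ingredients are borrowed. Playing the $\mathcal{R}$-descents of one word
against the $\mathcal{L}$-descents of another is Kl\'ima's idea \cite{Kli}. Its
combination with the join of two congruences comes from \cite{KWe3}.
Lemma~\ref{lem:closure} is a special case of Pin's result on deterministic
products \cite{Pin1}. Automata built from a term already occur in
\cite{AZ,Mou}, and our suffix lists adapt the continuations of positions in
regular expressions \cite{BS}. We do not revisit the application to separation
in \cite{KWa}; see \cite{HK} for later results on that problem.

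\section{Preliminaries}

\paragraph*{Words and Monoids.}
Let $\Sigma$ be a finite alphabet. We write $\varepsilon$ for the empty word and
$\alphabet(w)$ for the set of letters in $w \in \Sigma^*$. A \emph{subword} is a
subsequence of letters. All monoids other than $\Sigma^*$ are finite. By $M!$,
we denote the least $k \geq 1$ such that all $k$-th powers in $M$ are
idempotent. Green's relations are given by $s \R t \iff sM = tM$ and
$s \L t \iff Ms = Mt$. Since $sxM \subseteq sM$, we have either $sx \R s$ or
$|sxM| < |sM|$. Once a homomorphism $\varphi\colon \Sigma^* \to M$ is fixed, we
shorten $s\varphi(u)$ to $su$ and $\varphi(u)t$ to $ut$ for $s,t \in M$. We use
the left-right duals of our statements without further proof.

\paragraph*{Varieties.}
A \emph{variety} is a class of monoids closed under finite direct products,
submonoids and quotients. The $\mathcal{R}$-trivial monoids form a variety
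$\V{R}$, the $\mathcal{L}$-trivial ones form $\V{L}$, and
$\V{J} = \V{R} \cap \V{L}$. The monoid $2^\Sigma$ of subsets under union is in
$\V{J}$. A \emph{$\V{V}$-language} is a set $\varphi^{-1}(P)$ for a homomorphism
$\varphi\colon \Sigma^* \to M \in \V{V}$ and $P \subseteq M$; we say that
$\varphi$ \emph{recognizes} it. The $\V{V}$-languages are closed under Boolean
operations. A language which is both a $\V{V}$-language and a $\V{V}'$-language
is a $(\V{V} \cap \V{V}')$-language, as its syntactic monoid lies in both
varieties. See \cite{Pin2} for these basics.

\paragraph*{$\pi$-Terms and Equations.}
The \emph{$\pi$-terms} are generated from $\varepsilon$ and the letters by
products $\gamma\delta$ and powers $\gamma^\pi$. Replacing each $\pi$ in
$\gamma$ by an integer $k \geq 1$ gives a word $\subs{\gamma}{k}$. The equation
$\alpha = \beta$ \emph{holds} in $M$ if
$\varphi(\subs{\alpha}{k}) = \varphi(\subs{\beta}{k})$ for $k = M!$ and all
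homomorphisms $\varphi\colon \Sigma^* \to M$. Any positive multiple $k$ of $M!$
gives the same values. The \emph{word problem} over $\V{V}$ asks whether a given
equation holds in all monoids of $\V{V}$. The monoids satisfying an equation
form a variety. Hence, an equation holds in the join $\V{V} \vee \V{V}'$ if and
only if it holds in $\V{V}$ and in $\V{V}'$.

\paragraph*{Mal'cev Products.}
For $x,y \in M$, let $x \sim_K y$ if $ex = ey$ for every idempotent $e$ with
$ex \R e$ or $ey \R e$. Define $\sim_D$ dually. Both relations are congruences.
For a variety $\V{V}$, the classes
\[
  \V{K} \malcev \V{V} = \{ M \mid M/{\sim_K} \in \V{V} \}
  \quad\text{and}\quad
  \V{D} \malcev \V{V} = \{ M \mid M/{\sim_D} \in \V{V} \}
\]
are varieties which contain $\V{V}$; see \cite{HW}.

\section{The Trotter-Weil Hierarchy}

The \emph{corners} of the hierarchy are
\[
  \V{R}_1 = \V{L}_1 = \V{J}, \qquad
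  \V{R}_{m+1} = \V{K} \malcev \V{L}_m, \qquad
  \V{L}_{m+1} = \V{D} \malcev \V{R}_m \qquad (m \geq 1).
\]
Its other levels are the \emph{joins} $\V{R}_m \vee \V{L}_m$ and the
\emph{intersections} $\V{R}_m \cap \V{L}_m$. We set
$\V{W}_m = \V{R}_{m+1} \cap \V{L}_{m+1}$. The variety $\DA$ is defined by the
equation $(xyz)^\pi y (xyz)^\pi = (xyz)^\pi$. We quote only the following
standard facts about the hierarchy; see \cite{KWe1,Pin2}.

\begin{fact}\label{fct:basic}
  We have $\V{R}_2 = \V{R}$, $\V{L}_2 = \V{L}$ and
  $\V{R}_m \cup \V{L}_m \subseteq \V{W}_m$ for all $m \geq 1$. Moreover,
  $\DA = \bigcup_{m \geq 1} \V{R}_m$.
\end{fact}

All levels with index $1$ are equal to $\V{J} = \V{W}_1$. So, for the word
problem, it suffices to study $\V{R}_{m+1}$, $\V{L}_{m+1}$ and $\V{W}_m$ for
$m \geq 1$, as well as $\DA$. We need two well-known observations.

\begin{lemma}\label{lem:green}
  Let $\varphi\colon \Sigma^* \to M \in \DA$ be a homomorphism, $s \in M$ and
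  $u,v \in \Sigma^*$.
  \begin{enumerate}
    \item[(a)] We have $su \R s$ if and only if $sa \R s$ for all
      $a \in \alphabet(u)$.
    \item[(b)] If $su \R s$ and $\varphi(u) \sim_K \varphi(v)$, then $su = sv$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By induction on $|u|$, it is enough to show that $t \R s \R sy$ implies
  $ty \R t$ for $s,t,y \in M$. Write $s = tx$ and $t = syz$. Then $t = te$ for
  $e = (xyz)^{M!}$, and so $tye = teye = te = t$.

  (b) Write $s = s\varphi(u)z$ and let $e = (\varphi(u)z)^{M!}$. Then $s = se$
  and $eu \R e$. Hence, $eu = ev$ and $su = sv$.
\end{proof}

For a homomorphism $\varphi\colon \Sigma^* \to M$, define a congruence on
$\Sigma^*$ by
\[
  u \mathrel{\kappa_\varphi} v \iff
  \alphabet(u) = \alphabet(v) \text{ and } \varphi(u) \sim_K \varphi(v),
\]
and define $\lambda_\varphi$ in the same way from $\sim_D$. The quotient
$\Sigma^*/\kappa_\varphi$ embeds into $M/{\sim_K} \times 2^\Sigma$. Thus, it is
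in $\V{L}_m$ if $M \in \V{R}_{m+1}$. Dually, $\Sigma^*/\lambda_\varphi$ is in
$\V{R}_m$ if $M \in \V{L}_{m+1}$.

\section{Tests for the Trotter-Weil Hierarchy}

\paragraph*{Cuts.}
A \emph{cut} is one of the following partial maps on $\Sigma^*$. For
$a \in \alphabet(w)$, the factors to the left and to the right of the first $a$
in $w$ are $w \cdot X_a^L$ and $w \cdot X_a^R$. Those to the left and to the
right of the last $a$ are $w \cdot Y_a^L$ and $w \cdot Y_a^R$. For distinct
$a,b \in \alphabet(w)$, the word $w \cdot C_{a,b}$ is defined if the last $b$
precedes the first $a$, and it is the factor between them. Composing from left
to right, we have
\begin{equation}\label{eq:C}
  \parbox{0.85\textwidth}{$C_{a,b}$ is defined on $w$ if and only if $X_a^R$ and
  $Y_b^L$ are defined on $w$ but $X_a^RY_b^L$ is not, and then
  $w \cdot C_{a,b} = w \cdot X_a^LY_b^R$.}
\end{equation}
Let $X = \{X_a^L, X_a^R \mid a \in \Sigma\}$ and
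$Y = \{Y_a^L, Y_a^R \mid a \in \Sigma\}$. We call the cuts $X_a^R$ and $Y_a^L$
\emph{trims} and all other cuts \emph{turns}.

\paragraph*{Tests.}
A \emph{test} is a finite sequence $F$ of cuts. A word $w$ \emph{passes} $F$ if
$w \cdot F$ is defined, and $\pass{F}$ is the set of these words.

\begin{definition}
  Let $\cX_0 = \cY_0 = \{\varepsilon\}$. For $m \geq 1$, let
  $\cX_m = X^*\cY_{m-1}$ and $\cY_m = Y^*\cX_{m-1}$, and let $\cW_m$ be the set
  of all tests with fewer than $m$ turns. For a set $\cT$ of tests, write
  $u \equiv_{\cT,n} v$ if $u$ and $v$ pass the same tests of length at most $n$
  from $\cT$.
\end{definition}

These sets of tests are closed under prefixes. If $u \equiv_{\cT,n} v$ and $u$
passes a test $G \in \cT$ with $|G| \leq n$, then so does $v$, and
$u \cdot G \equiv_{\cT',n-|G|} v \cdot G$ holds whenever $G\cT' \subseteq \cT$.
We use this without further mention.

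\begin{theorem}\label{thm:tests}
  Let $m \geq 1$ and let $(\V{V},\cT)$ be one of $(\V{R}_{m+1},\cX_m)$,
  $(\V{L}_{m+1},\cY_m)$ and $(\V{W}_m,\cW_m)$.
  \begin{enumerate}
    \item[(a)] For every $F \in \cT$, the set $\pass{F}$ is a $\V{V}$-language.
    \item[(b)] For every homomorphism $\varphi\colon \Sigma^* \to M \in \V{V}$,
      there is an $n$ such that $u \equiv_{\cT,n} v$ implies
      $\varphi(u) = \varphi(v)$.
  \end{enumerate}
\end{theorem}

\section{A Proof for Theorem~\ref{thm:tests}}

Both parts are proved by induction on $m$, first for the corners and then for
the intersections. Part (a) rests on one closure property.

\begin{lemma}\label{lem:closure}
  Let $m \geq 1$ and $Z \in X$. If $\pass{F}$ is an $\V{R}_{m+1}$-language, then
  so is $\pass{ZF}$.
\end{lemma}
\begin{proof}
  Let $Z \in \{X_a^L, X_a^R\}$ and let
  $\psi\colon \Sigma^* \to N \in \V{R}_{m+1}$ recognize $\pass{F}$. Assign to a
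  word $w$ the values $\alphabet(w)$ and $\psi(w)$ and, if $a$ occurs in $w$,
  also $\psi(w \cdot X_a^L)$ and $\psi(w \cdot X_a^R)$. The values of a product
  are determined by those of its two factors. So, having the same values is a
  congruence $\theta$ of finite index, and the projection $w \mapsto [w]$ onto
  $N' = \Sigma^*/\theta$ recognizes $\pass{ZF}$. We show that
  $u \mathrel{\kappa_\psi} v$ implies $[u] \sim_K [v]$. Then $N'/{\sim_K}$ is a
  quotient of $\Sigma^*/\kappa_\psi \in \V{L}_m$, which gives
  $N' \in \V{R}_{m+1}$.

  Let $[e]$ be idempotent with, say, $[eu] \R [e]$. Then
  $\alphabet(v) = \alphabet(u) \subseteq \alphabet(e)$. Also, $\psi(e)$ is
  idempotent and $\psi(eu) \R \psi(e)$, so $\psi(eu) = \psi(ev)$. If $a$ does not
  occur in $e$, this proves $[eu] = [ev]$. Otherwise, factorize $e = e_1ae_2$ at
  the first $a$. In both $eu$ and $ev$, the factor to the left of the first $a$
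  is $e_1$. From $[ee] = [e]$, we get $\psi(e_2e) = \psi(e_2)$. Therefore,
  $\psi(e_2u) = \psi(e_2)\psi(eu) = \psi(e_2)\psi(ev) = \psi(e_2v)$, and again
  $[eu] = [ev]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}(a)]
  A test in $\cX_m$ has the form $xG$ with $x \in X^*$ and $G \in \cY_{m-1}$. The
  set $\pass{G}$ is an $\V{L}_m$-language, by induction or because it is
  $\Sigma^*$. As $\V{L}_m \subseteq \V{R}_{m+1}$, repeated use of
  Lemma~\ref{lem:closure} shows that $\pass{xG}$ is an $\V{R}_{m+1}$-language.
  The case of $\cY_m$ is dual.

  For $\cW_m$, note that $X_a^R$ and $Y_b^L$ commute as partial maps. So, a
  sequence of trims acts like some
  $X_{a_1}^R \cdots X_{a_i}^R Y_{b_1}^L \cdots Y_{b_j}^L$, and it is passed
  exactly by the words with the subword $a_1 \cdots a_i b_j \cdots b_1$. This
  condition can be expressed by a test in $\cX_1$ and also by one in $\cY_1$.
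  Hence, it defines a $\V{J}$-language. This settles all tests without turns,
  and thus the case $m = 1$.

  Any other test in $\cW_m$ acts like $xyZG$, where $x \in X^*$ and $y \in Y^*$
  consist of trims, $Z$ is a turn and $G \in \cW_{m-1}$. By symmetry, it is
  enough to show that $\pass{xyZG}$ is an $\V{R}_{m+1}$-language, and
  Lemma~\ref{lem:closure} allows us to drop $x$. By induction, $\pass{G}$ is an
  $\V{L}_m$-language. Since $m \geq 2$, the dual of Lemma~\ref{lem:closure} shows
  the same for $\pass{y'G}$ for every $y' \in Y^*$. This covers $Z = Y_b^R$. For
  the other turns, we use that $w \cdot y$ is a prefix of $w$. If this prefix
  contains $a$, then its first $a$ is the first $a$ of $w$. Hence,
  \[
    \pass{yX_a^LG} = \pass{yX_a^R} \cap \pass{X_a^LG}
    \quad\text{and}\quad
    \pass{yC_{a,b}G} = \pass{yC_{a,b}} \cap \pass{X_a^LY_b^RG}.
  \]
  In each intersection, the first set is a $\V{J}$-language by \eqref{eq:C} and
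  the previous paragraph. The second is an $\V{R}_{m+1}$-language by
  Lemma~\ref{lem:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}(b) for the corners]
  Let $M \in \V{R}_{m+1}$ and write $\equiv_n$ for $\equiv_{\cX_m,n}$. There is
  an $n_0$ such that, for all $s \in M$,
  \begin{equation}\label{eq:one}
    u \equiv_{n_0} v \text{ and } su \R s \implies su = sv.
  \end{equation}
  For $m = 1$, take $n_0 = 1$. Then $\alphabet(u) = \alphabet(v)$, so $sv \R s$
  by Lemma~\ref{lem:green}(a), and $M$ is $\mathcal{R}$-trivial. For $m \geq 2$,
  apply induction to $M/{\sim_K} \in \V{L}_m$ and use $\cY_{m-1} \subseteq \cX_m$
  and Lemma~\ref{lem:green}(b).

  We show by induction on $|sM|$ that $u \equiv_n v$ with $n \geq n_0 + |sM|$
  implies $su = sv$. The assertion is the case $s = 1$. By \eqref{eq:one}, we may
  assume that $u = u_1au_2$ for a letter $a$ with $su_1 \R s$ and
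  $|su_1aM| < |sM|$. By Lemma~\ref{lem:green}(a), this is the first $a$ in $u$.
  Factorizing $v = v_1av_2$ at its first $a$, we get $u_i \equiv_{n-1} v_i$ for
  $i = 1,2$. Now $su_1au_2 = su_1av_2$ by induction and $su_1 = sv_1$ by
  \eqref{eq:one}. The proof for $\V{L}_{m+1}$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}(b) for the intersections]
  Let $M \in \V{W}_m$. There is an $n_0$ such that, for all $s,t \in M$,
  \begin{equation}\label{eq:two}
    u \equiv_{\cW_{m-1},n_0} v, \quad su \R s \quad\text{and}\quad vt \L t
    \implies sut = svt,
  \end{equation}
  where the first hypothesis is omitted for $m = 1$. Indeed, for $m = 1$, we have
  $su = s$ and $vt = t$, so both sides equal $st$. For $m \geq 2$, let $\approx$
  be the join of $\kappa_\varphi$ and $\lambda_\varphi$. Then
  $\Sigma^*/{\approx}$ is in $\V{L}_m \cap \V{R}_m = \V{W}_{m-1}$. Induction
  yields an $n_0$ for which the first hypothesis implies $u \approx v$. So, there
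  is a chain $u = w_0, \dots, w_j = v$ in which consecutive words are related by
  $\kappa_\varphi$ or $\lambda_\varphi$. All $w_i$ have the same alphabet, whence
  $sw_i \R s$ and $w_it \L t$ by Lemma~\ref{lem:green}(a). By
  Lemma~\ref{lem:green}(b), each step satisfies $sw_i = sw_{i+1}$ or
  $w_it = w_{i+1}t$. This proves \eqref{eq:two}.

  Write $\equiv_n$ for $\equiv_{\cW_m,n}$. We show by induction on
  $|sM| + |Mt|$ that
  \[
    u \equiv_n v \text{ and } n \geq n_0 + |sM| + |Mt| \implies sut = svt.
  \]
  The assertion is the case $s = t = 1$. As $n \geq 2$, the words $u$ and $v$
  have the same subwords of length at most $2$.

  Let $u_1$ be the longest prefix of $u$ with $su_1 \R s$. If $u_1 \neq u$, the
  next letter $a$ does not occur in $u_1$ by Lemma~\ref{lem:green}(a), and we
  factorize
  \[
    u = u_1au_2 \quad\text{and}\quad v = v_1av_2
  \]
  at the first $a$. If $u_1 = u$, we use the same notation with
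  $a = u_2 = v_2 = \varepsilon$. Dually, let $v_4$ be the longest suffix of $v$
  with $v_4t \L t$ and factorize
  \[
    u = u_3bu_4 \quad\text{and}\quad v = v_3bv_4
  \]
  at the last $b$, with $b = u_3 = v_3 = \varepsilon$ if $v_4 = v$. Consider the
  mixed words
  \[
    u' = u_1av_2 \quad\text{and}\quad v' = u_3bv_4.
  \]
  We have $sut = su't$. This is trivial for $a = \varepsilon$. Otherwise, it
  follows by induction from $u_2 \equiv_{n-1} v_2$ and $|su_1aM| < |sM|$. Dually,
  $svt = sv't$. It remains to prove $su't = sv't$.

  \emph{Case 1: $a$ and $b$ are letters and $ab$ is a subword of $u$ and $v$.}
  Then $u = u_1axbu_4$ and $v = v_1aybv_4$, so $u' = u_1a\,y\,bv_4$ and
  $v' = u_1a\,x\,bv_4$. The factors $x$ and $y$ result from $X_a^RY_b^L$, which
  gives $x \equiv_{n-2} y$. Passing from $s,t$ to $su_1a$ and $bv_4t$ makes both
  ideals smaller. Hence, induction applies.

  \emph{Case 2: $a = b$ is a letter which occurs only once in $u$ and in $v$.}
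  Then $u_1 = u_3$ and $v_2 = v_4$, so $u' = v'$.

  \emph{Case 3: neither of the above holds.} Then $a$ or $b$ is empty, or the
  last $b$ precedes the first $a$ in both words. We can write $u = u_3bxau_2$ and
  $v = v_3byav_2$ with $u_1 = u_3bx$ and $v_4 = yav_2$. Thus,
  $u' = u_3b\,x\,av_2$ and $v' = u_3b\,y\,av_2$. Depending on which of $a$ and
  $b$ are empty, $x$ and $y$ result from $u$ and $v$ by $C_{a,b}$, by $X_a^L$, by
  $Y_b^R$ or by no cut at all. If $m \geq 2$, this gives
  $x \equiv_{\cW_{m-1},n_0} y$. For $s' = su_3b$ and $t' = av_2t$, the choice of
  $u_1$ and $v_4$ ensures $s'x \R s'$ and $yt' \L t'$. So, \eqref{eq:two} yields
  $s'xt' = s'yt'$.
\end{proof}

\section{Decidability}

By Theorem~\ref{thm:tests}, we have to find out which tests are passed by
$\subs{\alpha}{k}$ for large $k$. We construct a finite automaton $\cA_\alpha$
which accepts these tests.

\paragraph*{Expansions.}
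A cut may use up one copy of a power, so we allow the exponents to vary. For
$k \geq 1$, let $E_k(\gamma) = \{\gamma\}$ for
$\gamma \in \Sigma \cup \{\varepsilon\}$ and
\[
  E_k(\gamma\delta) = E_k(\gamma)E_k(\delta), \qquad
  E_k(\gamma^\pi) = \bigcup_{j \geq k} E_k(\gamma)^j.
\]
We have $\subs{\gamma}{k} \in E_k(\gamma)$ and
$E_{k+1}(\gamma) \subseteq E_k(\gamma)$. The letters of any word in
$E_k(\gamma)$ are those of $\gamma$; we denote their set by $\alphabet(\gamma)$.
We apply $E_k$ and $\alphabet$ to a list of terms by taking the product of its
entries.

\paragraph*{Paths in the Syntax Tree.}
Consider the syntax tree of $(\varepsilon\alpha)\varepsilon$, in which products
are binary. We identify each node with the subterm at this node. Let
$\# \notin \Sigma$ be a dummy letter and $a,b \in \Sigma \cup \{\#\}$. An edge
from a node $\delta$ to its parent $\eta$ contributes the following lists, each
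with at most one entry:
\begin{align*}
  \suf_b(\delta,\eta) &=
  \begin{cases}
    \sigma & \text{if $\delta$ is the left child of $\eta = \delta\sigma$,}\\
    \eta & \text{if $\eta = \delta^\pi$ and $b \notin \alphabet(\delta)$,}\\
    \text{empty} & \text{otherwise,}
  \end{cases}\\
  \pre_a(\delta,\eta) &=
  \begin{cases}
    \sigma & \text{if $\delta$ is the right child of $\eta = \sigma\delta$,}\\
    \eta & \text{if $\eta = \delta^\pi$ and $a \notin \alphabet(\delta)$,}\\
    \text{empty} & \text{otherwise.}
  \end{cases}
\end{align*}
For any node $\delta$ in a subterm $\gamma$, we obtain $\suf_b(\delta,\gamma)$ by
concatenating the contributions along the path from $\delta$ up to $\gamma$. We
obtain $\pre_a(\delta,\gamma)$ by concatenating them from $\gamma$ down to
$\delta$. Both lists are empty for $\delta = \gamma$.

\begin{example}
  Let $\gamma = (abc)^\pi$ and let $p$ be its $b$-leaf. The list
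  $\suf_\#(p,\gamma) = c\,(abc)^\pi$ describes what follows the first $b$, and
  $\suf_b(p,\gamma) = c$ describes what follows the last $b$.
\end{example}

\begin{lemma}\label{lem:subterm}
  Let $\sigma$ be a subterm with $c \in \alphabet(\sigma)$ and
  $b \notin \alphabet(\sigma)$, and let $r$ be its leftmost $c$-leaf. For
  $k \geq 1$ and $w \in E_{k+1}(\sigma)$, we have
  \[
    w \cdot X_c^L \in E_k(\pre_c(r,\sigma)) \quad\text{and}\quad
    w \cdot X_c^R \in E_k(\suf_b(r,\sigma)).
  \]
\end{lemma}
\begin{proof}
  We use structural induction; the case $\sigma = r$ is trivial. If $\sigma$ is a
  product, the first $c$ of $w$ lies in the expansion of the child which contains
  $r$. The other child is added to $\suf$ if it is on the right and to $\pre$ if
  it is on the left, as required. If $\sigma = \delta^\pi$, then $w = w_1w_2$
  with $w_1 \in E_{k+1}(\delta)$ and $w_2 \in E_k(\sigma)$, and the first $c$
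  lies in $w_1$. The hypotheses on $c$ and $b$ give
  $\pre_c(r,\sigma) = \pre_c(r,\delta)$ and
  $\suf_b(r,\sigma) = \suf_b(r,\delta)\,\sigma$. So, the claim follows from the
  one for $w_1$.
\end{proof}

\paragraph*{The Automaton.}
Call $(\gamma,\gamma')$ a pair of \emph{neighbors} if $\gamma$ and $\gamma'$ are
the left and the right child of a product, or if they are a power and its child
in either order.

\begin{definition}\label{def:state}
  A \emph{state} is a tuple $z = (p,\gamma,b;\,q,\gamma',a)$ with neighbors
  $(\gamma,\gamma')$, leaves $p$ of $\gamma$ and $q$ of $\gamma'$ and
  $a,b \in \Sigma \cup \{\#\}$ such that neither $a$ nor $b$ occurs in the list
  \[
    \ell(z) = \suf_b(p,\gamma)\,\pre_a(q,\gamma').
  \]
\end{definition}

All states of $\cA_\alpha$ are final. The initial state is
$z_0 = (p,\varepsilon\alpha,\#;\,q,q,\#)$, where $p$ and $q$ are the two added
$\varepsilon$-leaves. Thus, $\ell(z_0) = \alpha$.

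A state $z$ has transitions for $X_c^L$ and $X_c^R$ if and only if $c$ occurs in
$\ell(z)$. In this case, let $\sigma$ be the first entry of $\ell(z)$ which
contains $c$, and let $r$ be the leftmost $c$-leaf of $\sigma$. Let $\sigma$ be
contributed by the edge from $\delta$ to its parent $\eta$. The targets are as
follows.
\[
  \begin{array}{l|cc}
    & z \cdot X_c^L & z \cdot X_c^R \\ \hline
    \sigma \text{ is an entry of } \suf_b(p,\gamma)
      & (p,\delta,b;\,r,\sigma,c) & (r,\gamma,b;\,q,\gamma',a) \\
    \sigma \text{ is an entry of } \pre_a(q,\gamma')
      & (p,\gamma,b;\,r,\gamma',c) & (r,\sigma,b;\,q,\delta,a)
  \end{array}
\]
Definition~\ref{def:state} is left-right symmetric, and we define the transitions
for $Y_c^R$ and $Y_c^L$ as the mirror images of these. The transitions for the
cuts $C_{a,b}$ are defined by reading \eqref{eq:C} with a state in place of $w$.

\begin{lemma}\label{lem:step}
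  Let $z$ be a state, $k \geq 1$, $w \in E_{k+1}(\ell(z))$ and $Z \in X \cup Y$.
  Then $z \cdot Z$ is defined if and only if $w \cdot Z$ is. In this case,
  $z \cdot Z$ is a state and $w \cdot Z \in E_k(\ell(z \cdot Z))$.
\end{lemma}
\begin{proof}
  By symmetry, let $Z \in \{X_c^L, X_c^R\}$. Both $z \cdot Z$ and $w \cdot Z$ are
  defined exactly if $c$ occurs in $\ell(z)$. Assume that it does and write
  $\ell(z) = \ell'\sigma\ell''$ with the notation from above. The first $c$ of
  $w$ lies in the expansion of $\sigma$, and $b \notin \alphabet(\sigma)$ because
  $z$ is a state. Lemma~\ref{lem:subterm} gives
  \[
    w \cdot X_c^L \in E_k\bigl(\ell'\pre_c(r,\sigma)\bigr)
    \quad\text{and}\quad
    w \cdot X_c^R \in E_k\bigl(\suf_b(r,\sigma)\,\ell''\bigr).
  \]
  We check that these two lists belong to the tuples in the table.

  In the first row, $\ell' = \suf_b(p,\delta)$ and
  $\ell'' = \suf_b(\eta,\gamma)\pre_a(q,\gamma')$. This settles $X_c^L$. The node
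  $\sigma$ is either $\eta$ or the right child of $\eta$, so
  $\suf_b(r,\sigma) = \suf_b(r,\eta)$. Hence, the second list is
  $\suf_b(r,\gamma)\pre_a(q,\gamma')$.

  In the second row, $\ell' = \suf_b(p,\gamma)\pre_a(\eta,\gamma')$ and
  $\ell'' = \pre_a(q,\delta)$. This settles $X_c^R$. The node $\sigma$ is either
  $\eta$ or the left child of $\eta$, so $\pre_c(r,\sigma) = \pre_c(r,\eta)$.
  Every power above $\eta$ contains the $c$-leaf $r$, whereas $\ell'$ contains no
  $c$. Thus, no edge into a power contributes to $\pre_a(\eta,\gamma')$, and this
  list equals $\pre_c(\eta,\gamma')$. Hence, the first list is
  $\suf_b(p,\gamma)\pre_c(r,\gamma')$.

  Finally, $(\delta,\sigma)$ in the first row and $(\sigma,\delta)$ in the second
  are neighbors. The word $w \cdot X_c^L$ contains neither $b$ nor $c$, and
  $w \cdot X_c^R$ contains neither $b$ nor $a$. The same then holds for their
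  lists, so all four tuples are states.
\end{proof}

By \eqref{eq:C}, the definedness and the result of any cut are determined by
sequences of at most two cuts from $X \cup Y$. Starting from
$\subs{\alpha}{k} \in E_k(\ell(z_0))$, Lemma~\ref{lem:step} and induction on
$|F|$ therefore yield
\begin{equation}\label{eq:accept}
  \subs{\alpha}{k} \text{ passes } F \iff \cA_\alpha \text{ accepts } F
  \qquad\text{for all } k > 2|F|.
\end{equation}

\begin{theorem}\label{thm:criterion}
  Let $(\V{V},\cT)$ be as in Theorem~\ref{thm:tests}. An equation
  $\alpha = \beta$ holds in $\V{V}$ if and only if $\cA_\alpha$ and $\cA_\beta$
  accept the same tests from $\cT$.
\end{theorem}
\begin{proof}
  Suppose that the equation holds and let $F \in \cT$. By
  Theorem~\ref{thm:tests}(a), some $\varphi\colon \Sigma^* \to M \in \V{V}$
  recognizes $\pass{F}$. For a multiple $k > 2|F|$ of $M!$, we have
  $\varphi(\subs{\alpha}{k}) = \varphi(\subs{\beta}{k})$. By \eqref{eq:accept},
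  the automata agree on $F$.

  Conversely, suppose that they agree on $\cT$. Given
  $\varphi\colon \Sigma^* \to M \in \V{V}$, take $n$ from
  Theorem~\ref{thm:tests}(b) and a multiple $k > 2n$ of $M!$. Then
  $\subs{\alpha}{k} \equiv_{\cT,n} \subs{\beta}{k}$ by \eqref{eq:accept}, and so
  $\varphi(\subs{\alpha}{k}) = \varphi(\subs{\beta}{k})$.
\end{proof}

The next lemma takes care of $\DA$ and bounds the relevant levels. It reflects
the known collapse of the hierarchy over a fixed alphabet; compare \cite{WI}.

\begin{lemma}\label{lem:cap}
  An equation over $\Sigma$ which holds in $\V{W}_{|\Sigma|+2}$ holds in $\DA$.
\end{lemma}
\begin{proof}
  Each turn removes a letter from the alphabet of the current word. By
  \eqref{eq:accept}, an accepted test thus has at most $|\Sigma|$ turns. A
  shortest test on which $\cA_\alpha$ and $\cA_\beta$ disagree extends an
  accepted test by one cut, so it would lie in $\cW_{|\Sigma|+2}$. Hence, the
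  automata agree on all tests. By Theorem~\ref{thm:criterion}, the equation holds
  in every $\V{R}_{m+1}$ and therefore in $\DA$.
\end{proof}

So, every word problem in question reduces to at most two instances of
Theorem~\ref{thm:criterion} with $m \leq |\Sigma| + 2$. The set $\cT$ is accepted
by a deterministic automaton $\cB$ with $\cO(m)$ states, which counts either the
turns or the alternations between $X$ and $Y$. Since equality of regular
languages is decidable, we obtain the following.

\begin{corollary}
  For every $m \geq 1$, the word problems for $\pi$-terms over $\V{R}_m$,
  $\V{L}_m$, $\V{R}_m \vee \V{L}_m$ and $\V{R}_m \cap \V{L}_m$ are decidable, and
  so is the one over $\DA$.
\end{corollary}

\section{Nondeterministic Logarithmic Space}

From now on, $n$ is the total length of $\alpha$ and $\beta$, and $\Sigma$ is the
set of letters in these terms, which we assume to be nonempty.

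\begin{theorem}\label{thm:NL}
  The word problems for $\pi$-terms over $\V{R}_m$, $\V{L}_m$,
  $\V{R}_m \vee \V{L}_m$, $\V{R}_m \cap \V{L}_m$ and $\DA$ are in $\NL$, even if
  $m$ and the alphabet are part of the input.
\end{theorem}
\begin{proof}
  Nodes and letters can be stored as pointers into the input, so a state takes
  $\cO(\log n)$ bits. Parents and children are found by counting parentheses. To
  compute a transition, we follow the two paths which define $\ell(z)$ and scan
  the subterms along them for $a$, $b$ and $c$. This needs a constant number of
  pointers.

  To refute an equation, guess a test one cut at a time and store only the
  current states of $\cA_\alpha$, $\cA_\beta$ and $\cB$. Accept as soon as the
  test is in $\cT$ and exactly one of $\cA_\alpha$ and $\cA_\beta$ has no
  transition for its last cut. For a join level, first guess one of its two
  corners. As $\cT$ is closed under prefixes, Theorem~\ref{thm:criterion} shows
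  that this procedure accepts exactly the equations which fail. The theorem
  follows because $\NL$ is closed under complement \cite{Imm,Sze}.
\end{proof}

\section{Deterministic Polynomial Time}

\begin{theorem}\label{thm:P}
  The word problems for $\pi$-terms over $\V{R}_m$, $\V{L}_m$,
  $\V{R}_m \vee \V{L}_m$, $\V{R}_m \cap \V{L}_m$ and $\DA$ can be solved
  deterministically in time $\cO(|\Sigma|^5n^4)$, with a constant which does not
  depend on $m$. For a fixed alphabet, this is $\cO(n^4)$.
\end{theorem}
\begin{proof}
  Let $d = |\Sigma| \leq n$. There are $\cO(n)$ pairs of neighbors and hence
  $\cO(d^2n^3)$ tuples to consider as states. After tabulating the alphabets of
  all subterms, we can test whether a tuple is a state, and compute any one of
  its transitions for $X \cup Y$, in time $\cO(n)$. Each transition for a cut
  $C_{a,b}$ then takes a constant number of table lookups. Thus, $\cA_\alpha$ and
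  $\cA_\beta$ are built in time $\cO(d^3n^4)$.

  Their products with $\cB$, completed by a sink, have $N = \cO(d^3n^3)$ states
  over $\cO(d^2)$ input symbols. The algorithm of Hopcroft and Karp \cite{HoK}
  decides the equivalence of such deterministic automata in time
  $\cO(d^2N\log N)$, which is in $\cO(d^5n^4)$.
\end{proof}

\end{document}
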